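# Smooth models for Smale spaces: Wieler's theorem without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieler proved that an irreducible Smale space with totally disconnected local stable sets is the inverse limit of a map satisfying two metric axioms. We remove irreducibility and make the map smooth: it is the restriction of a $C^\infty$ map of Euclidean space to a locally maximal compact set, and the axioms hold in the Euclidean metric with delay $K=1$. We also remove the local product structure: the first axiom alone characterizes the expansive homeomorphisms with totally disconnected local stable sets. Finally, we drop all hypotheses on stable sets. Every expansive homeomorphism is conjugate to a hyperbolic set of a polynomial automorphism, and every irreducible Smale space is conjugate to a basic set of an Axiom A diffeomorphism of a sphere.

## 1. Known and new results

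Throughout, $f$ is a homeomorphism of a nonempty compact metric space $X$, and $B(x,r)$ denotes a closed ball. The map $f$ is *expansive* if, for some $c>0$, the condition $d(f^jx,f^jy)\le c$ for all $j\in\mathbb Z$ forces $x=y$. It has *totally disconnected local stable sets* if, for some $c>0$, all the sets
$$\{y: d(f^jx,f^jy)\le c\text{ for all }j\ge0\}$$
are totally disconnected. Neither property depends on the compatible metric. A *Smale space* is a system satisfying Ruelle's axioms [Ru] for some compatible metric. No recurrence is assumed.

For a continuous surjection $g$ of a compact metric space $Y$, put
$$\hat Y=\{(y_0,y_1,\dots):g(y_{j+1})=y_j\},\qquad \hat g(y_0,y_1,\dots)=(gy_0,y_0,y_1,\dots).$$
Wieler's axioms, with constants $\beta>0$, $K\ge1$ and $0<\gamma<1$, are the following.

* **Axiom 1.** If $d(y,y')\le\beta$, then $d(g^Ky,g^Ky')\le\gamma^Kd(g^{2K}y,g^{2K}y')$.
* **Axiom 2.** If $0<\epsilon\le\beta$, then $g^K(B(g^Ky,\epsilon))\subseteq g^{2K}(B(y,\gamma\epsilon))$.

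### Previous results

Williams [Wil] represented expanding attractors as inverse limits of smooth maps of branched manifolds. Wieler removed his hypotheses on unstable sets, at the cost of the smooth structure.

**Theorem (Wieler [W]).** (A) *If $(Y,g)$ satisfies Axioms 1 and 2, then $(\hat Y,\hat g)$ is a Smale space with totally disconnected local stable sets.* (B) *Every irreducible Smale space with totally disconnected local stable sets is conjugate to such an inverse limit.*

The proof of (B) uses irreducibility to obtain an $s$-resolving cover and a special Markov partition. It yields an abstract metric space and an unspecified $K$.

To my knowledge, (B) is still the best representation theorem of this kind. It is the form stated in [DGMW], [DY] and [DEGY]. Starting from it, Deeley and Yashinski [DY] and Deeley, Eryüzlü, Goffeng and Yashinski [DEGY] replace $g$ by an expansive local homeomorphism of a space that is in general not Hausdorff. I know of no earlier smooth realization theorem for general Smale spaces, even with totally disconnected stable sets.

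### New results

Call $(\alpha,\eta)$ *admissible* if $\alpha>1$ and $0<\eta\le(1-\lambda)/8$, where always $\lambda=1/\alpha$. In that case $\alpha-\eta>1$ and
$$\gamma(\alpha,\eta):=\frac{\alpha+\eta}{(\alpha-\eta)^2}<1 .$$

**Definition.** A *flat model* with admissible parameters $(\alpha,\eta)$ consists of a $C^\infty$ self-map $G$ of $\mathbb R^m\times\mathbb R^k$ and a compact set $Y=G(Y)$ such that, in coordinates $(u,v)$ and on a neighbourhood of $Y$,
$$\partial_vG=0,\qquad \|DG-L\|\le\eta .$$
Here $L(u,v)=(\alpha Qu,0)$ for some fixed orthogonal matrix $Q$.

Thus $G$ flattens a neighbourhood of each point of $Y$ onto a smooth $m$-disc and expands along these discs, as in Williams' axioms. An invariant compact set $Y$ is *locally maximal* if it has a neighbourhood $V$ such that every full $G$-orbit $(z_j)_{j\in\mathbb Z}$ in $V$ lies in $Y$.

**Theorem 1.** *The following are equivalent.*

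* *(a) $f$ is expansive and has totally disconnected local stable sets.*
* *(b) $f$ is conjugate to the inverse limit of a system satisfying Axiom 1.*
* *(c) $f$ is conjugate to the inverse limit of a flat model $(Y,G|_Y)$.*

*In (c), any admissible $(\alpha,\eta)$ with $\alpha$ sufficiently close to $1$ can be prescribed.*

*Every flat model satisfies Axiom 1 in the Euclidean metric with $K=1$ and $\gamma=\gamma(\alpha,\eta)$. For a flat model, the following are equivalent.*

* *(i) Its inverse limit is a Smale space.*
* *(ii) $Y$ is locally maximal.*
* *(iii) Axioms 1 and 2 hold in the Euclidean metric with $K=1$ and $\gamma=\gamma(\alpha,\eta)$.*

In particular, Wieler's Theorem B holds for **every** Smale space with totally disconnected local stable sets, even one with wandering points, with a **smooth** map and with **$K=1$**. One cannot in general go further and make $g$ locally expanding. It would then be a local homeomorphism [DGMW, §3], and some Wieler solenoids have no such presentation (see [DY, Example 10.3] and the introduction of [DEGY]).

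If the zero block of $L$ is replaced by a contraction, no hypothesis on stable sets is needed.

**Theorem 2.** *Every expansive homeomorphism $f$ is conjugate to $G|_\Lambda$, where $G$ is a polynomial automorphism of some $\mathbb R^N$ with Jacobian $1$ and $\Lambda$ is a compact hyperbolic set. The set $\Lambda$ is locally maximal if and only if $(X,f)$ is a Smale space.*

**Theorem 3.** *For every non-wandering Smale space $(X,f)$, some sphere carries a $C^\infty$ Axiom A diffeomorphism without cycles whose non-wandering set consists of a source, a sink and two copies of $(X,f)$. Hence, up to conjugacy, the irreducible Smale spaces are exactly the basic sets of Axiom A diffeomorphisms.*

We make no attempt to minimize dimensions, and we do not claim that the invariant sets are attractors.

### Tools

We use Wieler's Theorem A, two metrization results stated in §2, and the following standard facts [Ru, Ch. 7], [Ro].

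* Smale spaces are expansive and have the shadowing property. Locally maximal hyperbolic sets are Smale spaces, and basic sets are irreducible ones.
* The cone criterion characterizes hyperbolic sets.
* The restriction of a homeomorphism to its chain recurrent set is chain recurrent.
* A diffeomorphism of a closed manifold with hyperbolic chain recurrent set satisfies Axiom A and has no cycles.

The main device is a dynamical version of Assouad's snowflake embedding [A], in which $f$ becomes linear up to an error whose modulus of continuity has exponent greater than $1$. (For Euclidean embeddings of iterated function systems, compare [BNS].) We smooth the error by a partition of unity, as in Whitney's extension theorem, and then apply the usual persistence argument for hyperbolic sets.

The letter $C$ denotes constants that may change from line to line. They never depend on the points considered or on the scale $r$.

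## 2. Functions that are constant along stable sets

Let $f$ be expansive. By Fathi's theorem [F, Theorem 5.1], there are a compatible metric $d$ and constants $0<\mu<1$ and $\epsilon_0>0$ with
$$\max\{d(fx,fy),\,d(f^{-1}x,f^{-1}y)\}\ge\min\{d(x,y)/\mu,\ \epsilon_0\}.$$
We use this metric and fix $0<c<\epsilon_0/3$. Write $d_j=d(f^jx,f^jy)$. If $d_j\le3c$ for all $p\le j\le q$, then
$$d_j\le\max\{\mu^{j-p}d_p,\ \mu^{q-j}d_q\}\qquad(p\le j\le q).\tag{1}$$
Indeed, suppose $x\ne y$ and $p<j<q$. One of $d_{j\pm1}$ is at least $d_j/\mu$, and Fathi's inequality forces this growth to continue in the same direction up to the endpoint. In particular, $c$ is an expansive constant.

For the rest of this section assume (a) of Theorem 1, with $c$ so small that the local stable sets of size $c$ are totally disconnected. Put
$$n(x,y)=\inf\{j\ge0:d_j>c\},\qquad R=\{(x,y):n(x,y)=\infty\}.$$
The sets $\{n\ge q\}$ are closed neighbourhoods of the diagonal and decrease to $R$. Also
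$$n(f^jx,f^jy)\ge n(x,y)-j\qquad(j\ge0).$$
By (1), $d_j\le\mu^jc$ on $R$ for $j\ge0$. Fix an integer $\ell_0$ with $3\mu^{\ell_0}\le1$, and put $\theta=2^{-1/\ell_0}$ and $\theta^\infty=0$.

**Lemma 2.1.** *Every compact $B\subseteq X$ of diameter at most $c$ carries a continuous pseudometric $\rho\le2\theta^{n}$ whose zero set is $R\cap(B\times B)$. In particular, $R$ is transitive on $B$.*

*Proof.* Let $V_i=\{(x,y)\in B\times B:n(x,y)>i\ell_0\}$. These relations are reflexive and symmetric, and $V_0=B\times B$.

If $(x,y)\in V_{i+1}\circ V_{i+1}\circ V_{i+1}$, then $d_0\le c$, and $d_j\le3c$ for $0\le j\le(i+1)\ell_0$. By (1), $d_j\le c$ for $0\le j\le i\ell_0$, so $(x,y)\in V_i$.

For such a sequence of relations, Frink's metrization lemma [K, Lemma 6.12] gives a pseudometric with
$$V_i\subseteq\{\rho<2^{-i}\}\subseteq V_{i-1}\qquad(i\ge1).$$
Replace $\rho$ by $\min(\rho,1)$. The bound and the description of the zero set follow, and the bound implies continuity. ∎

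Call a closed equivalence relation $E$ on $X$ *good* if $E\subseteq R\cap\{d<c/2\}$ and either $E$ is the diagonal or $E\supseteq R\cap\{d<\delta\}$ for some $\delta>0$. Write $E[S]$ for the set of points related to a point of $S$. For a map $\Phi$, write $\ker\Phi=\{(x,y):\Phi(x)=\Phi(y)\}$.

**Lemma 2.2.** *If $E$ is good, there are an open set $O\supseteq E$ in $X\times X$ and a continuous map $\Phi$ from $X$ to a Euclidean space such that*
$$\ker\Phi\subseteq\{d<c/2\},\qquad |\Phi(x)-\Phi(y)|\le C\theta^{n(x,y)}\quad\text{for }(x,y)\in O .$$
*Moreover, $R\cap\ker\Phi$ is good.*

*Proof.* Fix $p\in X$. Let $B=B(p,c/2)$, take $\rho$ from Lemma 2.1, and put $W=R[p]\cap B$. Then $W$ is compact and totally disconnected, and $W\times W\subseteq R$.

There is a clopen subset $Z\ni p$ of $W$ with $\operatorname{diam}Z<c/2$ and $E[Z]=Z$. If $E$ is the diagonal, this follows from total disconnectedness. Otherwise take $Z=E[p]$.

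Choose an open set $U\supseteq Z$ in $X$ with $\operatorname{diam}\overline U<c/2$ and $\overline U\cap W=Z$. Then $\overline U\subseteq B$. The compact set $E[X\setminus U]$ misses $Z$, so there is an open $U'\supseteq Z$ with $E[\overline{U'}]\subseteq U$. The compact set $\overline U\setminus U'$ misses $W$, so $\rho(p,\cdot)\ge t$ on it for some $t>0$. Define
$$a_p(x)=\max\{t-\rho(p,x),0\}\quad(x\in U),\qquad a_p(x)=0\quad(x\notin U).$$
This function vanishes outside $U'$, is continuous, and is positive at $p$. The open set
$$O_p=(U\times U)\cup\big((X\setminus\overline{U'})\times(X\setminus\overline{U'})\big)$$
contains $E$. On it we have $|a_p(x)-a_p(y)|\le2\theta^{n(x,y)}$.

Choose finitely many $p$ such that the sets $\{a_p>0\}$ cover $X$. Let $\Phi$ have these $a_p$ as coordinates, and let $O$ be the intersection of the corresponding $O_p$. If $\Phi(x)=\Phi(y)$, some $a_p$ is positive at both points, so $d(x,y)<c/2$.

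The closed relation $R\cap\ker\Phi$ is transitive by Lemma 2.1, applied to the fibres of $\Phi$. It contains $R\cap O$, and $O$ is a neighbourhood of the diagonal. So it is good. ∎

The next proposition replaces Wieler's Markov partition. It is also the source of the value $K=1$.

**Proposition 2.3.** *There are a continuous map $\varphi:X\to\mathbb R^k$ and $b>0$ such that $|\varphi(x)-\varphi(y)|\le b$ implies both $d(x,y)<c/2$ and*
$$|\varphi(f^jx)-\varphi(f^jy)|\le C\theta^{\,n(x,y)-j}\qquad\text{for all }j\ge1,\tag{2}$$
*with $C$ independent of $j$.*

*Proof.* Let $E_0$ be the diagonal. Inductively, apply Lemma 2.2 to $E_{i-1}$ to obtain $\Phi_i$ and $O_i\supseteq E_{i-1}$, and put $E_i=R\cap\ker\Phi_i$. Since $d_j\le\mu^jc$ on $R$, there is $J\ge1$ with $(f\times f)^J(R)\subseteq O_1$. Set
$$\varphi=(\Phi_i\circ f^{J-i})_{i=1}^J,\qquad O=\bigcap_{i=1}^J(f\times f)^{-(J-i+1)}(O_i).$$
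On the open set $O$ we have
$$|\varphi(fx)-\varphi(fy)|\le C_1\theta^{n(x,y)}\tag{3}$$
for some constant $C_1$.

We claim that $R\cap\ker\varphi\subseteq O$. Let $(x,y)\in R\cap\ker\varphi$. The condition for $i=1$ holds by the choice of $J$. For $i\ge2$, the $(i-1)$-th component of $\varphi$ shows that $(f^{J-i+1}x,f^{J-i+1}y)\in E_{i-1}\subseteq O_i$.

By compactness, there are $b>0$ and $q$ such that $|\varphi(x)-\varphi(y)|\le b$ and $n(x,y)\ge q$ together imply $(x,y)\in O$. After increasing $C_1$, inequality (3) also holds when $n(x,y)<q$, because $\varphi$ is bounded. So (3) holds whenever $|\varphi(x)-\varphi(y)|\le b$. Since $\Phi_J$ is a component of $\varphi$, we may shrink $b$ so that this condition also implies $d(x,y)<c/2$.

Now suppose $|\varphi(x)-\varphi(y)|\le b$, and write $n=n(x,y)$. Induction using (3) gives
$$|\varphi(f^jx)-\varphi(f^jy)|\le C_1\theta^{n-j+1}$$
for all $j\ge1$ such that $C_1\theta^{n-j+1}\le b$. For the remaining $j$, the left side is at most $D:=\operatorname{diam}\varphi(X)$, and $D\le(D/b)\,C_1\theta^{n-j+1}$. This proves (2). ∎

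## 3. Three analytic lemmas

**Lemma 3.1 (one term dominates).** *Fix $0<\vartheta<\lambda<1$ and $b,C_0,D>0$. The following holds for every sufficiently large integer $\ell$. If vectors $(a_j)_{j\ge0}$ and an index $n\ge0$ satisfy $|a_n|\ge b$ and $|a_j|\le\min\{D,C_0\vartheta^{n-j}\}$ for all $j$, then*
$$\Big|\sum_{j\ge0,\ j\equiv n\ (\mathrm{mod}\ \ell)}\lambda^ja_j\Big|\ge\frac b2\lambda^n .$$

*Proof.* The terms with $j\ne n$ have total norm at most
$$\lambda^n\sum_{i\ge1}\big(C_0(\vartheta/\lambda)^{i\ell}+D\lambda^{i\ell}\big).$$
The sum tends to $0$ as $\ell\to\infty$. ∎

**Lemma 3.2 (smoothing).** *Let $h=(u,v):X\to\mathbb R^m\times\mathbb R^k$ and $\psi:X\to\mathbb R^p$ be continuous, where $k=0$ is allowed. Let $s>1$ and $b>0$, and assume:*

1. *$|\psi(x)-\psi(y)|\le C|u(x)-u(y)|^s$ whenever $|v(x)-v(y)|\le b$;*
2. *$X$ is a finite union of sets on each of which $|v(x)-v(y)|\le C|u(x)-u(y)|$.*

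*Then for all small $r>0$ there is a $C^\infty$ map $H:\mathbb R^m\times\mathbb R^k\to\mathbb R^p$ such that, for every $x\in X$,*
$$\partial_vH=0,\qquad|H-\psi(x)|\le Cr^s,\qquad\|DH\|\le Cr^{s-1}\qquad\text{on }B(h(x),r).$$

*Proof.* Rescaling a fixed periodic partition of unity gives a smooth, locally finite partition of unity $(\chi_i)$ on $\mathbb R^m$ with $\operatorname{diam}\operatorname{supp}\chi_i\le r$ and $\sum_i|\nabla\chi_i|\le C/r$. Let
$$X_i=\{x:\operatorname{dist}(u(x),\operatorname{supp}\chi_i)\le2r\}.$$
Then $\operatorname{diam}u(X_i)\le5r$.

By assumption 2, the open $3r$-neighbourhood of $v(X_i)$ in $\mathbb R^k$ is a union of at most $M$ open sets of diameter at most $Cr$, with $M$ independent of $i$ and $r$. Each of its connected components therefore has diameter at most $MCr$. This is at most $b$ for small $r$.

For each such component $\Gamma$, choose $x_\Gamma\in X_i$ with $v(x_\Gamma)\in\Gamma$. Cutting off a locally constant function gives a smooth map $H_i:\mathbb R^k\to\mathbb R^p$ that equals $\psi(x_\Gamma)$ at all points of $\Gamma$ within $2r$ of $v(X_i)$. Put $H_i=0$ if $X_i$ is empty. Define
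$$H(u,v)=\sum_i\chi_i(u)H_i(v).$$

Fix $x$ and work on the open ball of radius $2r$ about $h(x)$. Only indices with $x\in X_i$ contribute there. For each of them, $H_i$ has a constant value $w_i=\psi(x_\Gamma)$ on this ball, where $\Gamma$ is the component containing $v(x)$. By assumption 1, $|w_i-\psi(x)|\le C(5r)^s$. All three conclusions now follow from
$$H(u,v)-\psi(x)=\sum_i\chi_i(u)\,(w_i-\psi(x)).\qquad∎$$

**Lemma 3.3 (persistence).** *Let $(\alpha,\eta)$ be admissible. Let $L=\operatorname{diag}(A,S)$ act on $\mathbb R^N=\mathbb R^m\times\mathbb R^k$, with $\|A^{-1}\|\le\lambda$ and $\|S\|\le\lambda$. Let $G:\mathbb R^N\to\mathbb R^N$ be $C^1$.*

1. *Let $h:X\to\mathbb R^N$ be continuous. Suppose that, for all $x$, we have $|G(h(x))-h(fx)|\le\eta r$, and $\|DG-L\|\le\eta$ on $B(h(x),r)$. Then there is a continuous $\pi:X\to\mathbb R^N$ with $|\pi-h|\le r/2$ and $G\circ\pi=\pi\circ f$.*
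2. *Let $Y=G(Y)$ be compact, with $\|DG-L\|\le\eta$ near $Y$. If the inverse limit of $G|_Y$ has the shadowing property, then $Y$ is locally maximal.*

*Proof.* The operator $Tw=w\circ f-Lw$ on bounded continuous maps $X\to\mathbb R^N$ is invertible, with
$$T^{-1}(e^u,e^v)=\Big(-\sum_{i\ge0}A^{-i-1}e^u\circ f^i,\ \ \sum_{i\ge0}S^ie^v\circ f^{-i-1}\Big).$$
Thus $\|T^{-1}\|\le2/(1-\lambda)$, and $\eta\|T^{-1}\|\le1/4$. Put $H=G-L$.

(1) With $\pi=h+w$, the required equation is
$$w=T^{-1}\big[(G\circ h-h\circ f)+H\circ(h+w)-H\circ h\big].$$
On the ball $\|w\|\le r/2$, the right side has norm at most $3r/8$ and is $\frac14$-Lipschitz in $w$. So it has a fixed point.

(2) Choose $r_0>0$ with $\|DG-L\|\le\eta$ on $B(y,r_0)$ for all $y\in Y$. We first show that a full orbit $(z_j)$ staying within $r_0$ of a full orbit $(y_j)$ in $Y$ must equal it. The bound on $T^{-1}$ also holds for the shift on bounded sequences. The sequence $w_j=z_j-y_j$ satisfies $|w_{j+1}-Lw_j|\le\eta|w_j|$. Hence $\|w\|\le\|w\|/4$, and $w=0$.

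Let $\pi_0:\hat Y\to Y$ be the zeroth coordinate. Make three choices.

* By shadowing, choose $\delta>0$ such that for every $\delta$-pseudo-orbit $(x_j)_{j\in\mathbb Z}$ in $\hat Y$ there is $x\in\hat Y$ with $|\pi_0\hat G^jx-\pi_0x_j|\le r_0/2$ for all $j$.
* Choose $M$ and $0<\delta'<r_0/2$ such that two points of $\hat Y$ are $\delta$-close whenever their coordinates $0,\dots,M$ are $2\delta'$-close.
* Choose $\epsilon>0$ such that $y\in Y$ and $|z-y|\le\epsilon$ imply $|G^iz-G^iy|\le\delta'$ for $0\le i\le M+1$.

Let $(z_j)$ be a full orbit within $\epsilon$ of $Y$. Pick $x_j\in\hat Y$ whose $M$-th coordinate is within $\epsilon$ of $z_{j-M}$. For $0\le i\le M$, the $i$-th coordinates of both $\hat Gx_j$ and $x_{j+1}$ are within $\delta'$ of $z_{j+1-i}$. So $(x_j)$ is a $\delta$-pseudo-orbit. A shadowing point $x$ gives an orbit $y_j=\pi_0\hat G^jx$ in $Y$ that stays within $r_0$ of $(z_j)$. Therefore $z_j=y_j\in Y$. ∎

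## 4. Proof of Theorem 1

Let $(e_j)$ be the standard basis of $\mathbb R^\ell$, indexed by integers modulo $\ell$. Let $P$ be the orthogonal map of $\mathbb R^\ell\otimes\mathbb R^k$ given by $P(e_j\otimes a)=e_{j+1}\otimes a$.

### (a) implies (c)

Take $\varphi$ and $b$ from Proposition 2.3. Let $(\alpha,\eta)$ be any admissible pair with $\alpha<1/\theta$. Then $s=\log\theta/\log\lambda>1$. For a large integer $\ell$, define $h=(u,v)$ by
$$u(x)=\sum_{j\ge1}\lambda^j\,e_j\otimes\varphi(f^jx),\qquad v(x)=\varphi(x).$$
Since $u(x)=\lambda P\big(e_0\otimes\varphi(fx)+u(fx)\big)$, we have
$$h\circ f=Lh+\psi,\qquad L(u,v)=(\alpha P^{-1}u,0),\qquad\psi(x)=\big(-e_0\otimes\varphi(fx),\ \varphi(fx)\big).\tag{4}$$

We claim that
$$|v(x)-v(y)|\le b\quad\Longrightarrow\quad\theta^{n(x,y)}\le C|u(x)-u(y)|^s.\tag{5}$$
We may assume that $n=n(x,y)$ is finite. It is at least $1$, because $d(x,y)<c/2$. Put $a_0=0$ and $a_j=\varphi(f^jx)-\varphi(f^jy)$ for $j\ge1$. Since $d_n>c$, Proposition 2.3 gives $|a_n|>b$. By (2), Lemma 3.1 applies with $\vartheta=\theta$ and with constants independent of $x,y$. Fix $\ell$ accordingly. The $e_n$-block of $u(x)-u(y)$ then has norm at least $b\lambda^n/2$. Since $\theta^n=(\lambda^n)^s$, this proves (5).

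Assumption 1 of Lemma 3.2 follows from (5) and from (2) with $j=1$.

For assumption 2, cover $X$ by finitely many sets on which both $\varphi$ and $\varphi\circ f^{-1}$ oscillate by at most $b$. For $x,y$ in one such set, $n(f^{-1}x,f^{-1}y)=n(x,y)+1$. Apply (2) to the pair $(f^{-1}x,f^{-1}y)$ with $j=1$, and then apply (5). As $u$ is bounded, we get
$$|v(x)-v(y)|\le C\theta^{n(x,y)}\le C|u(x)-u(y)|^s\le C|u(x)-u(y)|.$$

Take $H$ from Lemma 3.2, with $r\le b$ so small that $Cr^{s-1}\le\eta$, and put $G=L+H$. By (4) and Lemma 3.3(1), there is a continuous $\pi$ with $|\pi-h|\le r/2$ and $G\pi=\pi f$. The compact set $Y=\pi(X)$ satisfies $G(Y)=Y$ and lies in the interior of $\bigcup_xB(h(x),r)$. So $(Y,G)$ is a flat model.

The map $X\to\hat Y$ given by $x\mapsto(\pi(f^{-j}x))_{j\ge0}$ is continuous and intertwines $f$ with $\hat G$.

It is onto: for $(y_j)\in\hat Y$, the compact sets $f^j(\pi^{-1}(y_j))$ are nonempty and decreasing, so they have a common point.

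It is injective: if $x$ and $y$ have the same image, then $\pi(f^jx)=\pi(f^jy)$ for all $j\in\mathbb Z$. Hence $|\varphi(f^jx)-\varphi(f^jy)|\le r\le b$, so $d_j<c/2$ for all $j$, and $x=y$.

The map is therefore a conjugacy.

### Flat models satisfy Axiom 1, so (c) implies (b)

Let $(Y,G)$ be any flat model, and let $G^u$ be the first component of $G$. Choose $r_0>0$ such that the defining conditions hold on every ball $B(y,r_0)$ with $y\in Y$. For $z=(u,v)$ and $z'=(u',v')$ in one such ball, integration along a segment gives
$$|Gz-Gz'-L(z-z')|\le\eta|u-u'|.\tag{6}$$
In particular,
$$(\alpha-\eta)|u-u'|\le|G^uz-G^uz'|\le|Gz-Gz'|\le(\alpha+\eta)|u-u'|.\tag{7}$$

Put $\beta=r_0/(\alpha+\eta)$. If $z,z'\in Y$ and $|z-z'|\le\beta$, then (7) applies both to $z,z'$ and to $Gz,Gz'$. Therefore
$$|G^2z-G^2z'|\ge(\alpha-\eta)^2|u-u'|\ge\gamma(\alpha,\eta)^{-1}|Gz-Gz'|.$$
This is Axiom 1 with $K=1$.

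### (b) implies (a)

This part follows Wieler's arguments. If $d(g^jy,g^jy')\le\beta$ for all $j\ge0$, iterating Axiom 1 gives $d(g^Ky,g^Ky')\le\gamma^{iK}\beta$ for every $i$. Hence $g^Ky=g^Ky'$. Applying this to $K$-th coordinates in $\hat Y$ gives an $\epsilon>0$ such that
$$\text{points of $\hat Y$ with $\epsilon$-close forward orbits have the same zeroth coordinate.}\tag{8}$$
Applying (8) to all iterates shows that $\hat g$ is expansive.

The map $g$ is finite-to-one. Otherwise infinitely many distinct points $g^Kz_i$ would have the same image under $g$. Two of the $z_i$ would be $\beta$-close, contradicting Axiom 1.

The fibres of the zeroth coordinate are thus inverse limits of finite sets, and so are totally disconnected. By (8), each small local stable set lies in one such fibre.

### Equivalence of (i), (ii) and (iii)

Lemma 3.3(2) gives (i) ⇒ (ii), and Wieler's Theorem A gives (iii) ⇒ (i). Assume (ii). Shrink $r_0$, and with it $\beta$, so that every full orbit within $r_0$ of $Y$ lies in $Y$. It remains to prove Axiom 2.

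Let $y,z\in Y$ with $|z-Gy|\le\epsilon\le\beta$. Choose an orbit $y_j=(u_j,v_j)$, $j\le1$, in $Y$, with $Gy_j=y_{j+1}$ and $y_0=y$. Let $u_1'$ be the first component of $z$. For $j=0,-1,-2,\dots$ we find $u'_j$ such that
$$G^u(u_j',v_j)=u'_{j+1},\qquad|u_j'-u_j|\le t_j:=(\alpha-\eta)^{j-1}\epsilon .$$
To do so, write $A=\alpha Q$ and consider the map
$$p\longmapsto A^{-1}\Big(u'_{j+1}-u_{j+1}-\big[G^u(u_j+p,v_j)-u_{j+1}-Ap\big]\Big).$$
By (6), it is a contraction on $\{|p|\le t_j\}$. It preserves this ball, because $(t_{j+1}+\eta t_j)/\alpha=t_j$. Its fixed point $p$ gives $u'_j=u_j+p$.

Put $z_{j+1}=G(u'_j,v_j)$ for $j\le0$. This point has first component $u'_{j+1}$, and (7) gives
$$|z_{j+1}-y_{j+1}|\le(\alpha+\eta)t_j\le r_0 .$$
On $B(y_j,r_0)$, the map $G$ depends only on the first component. Hence $Gz_j=z_{j+1}$ for $j\le0$, and $Gz_1=Gz$. Thus
$$\dots,z_{-1},z_0,z_1,Gz,G^2z,\dots$$
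is a full orbit within $r_0$ of $Y$, and so $z_0\in Y$. Finally,
$$G^2z_0=Gz,\qquad|z_0-y|\le(\alpha+\eta)t_{-1}=\gamma(\alpha,\eta)\,\epsilon .$$
This is Axiom 2 with $K=1$, and Theorem 1 is proved. ∎

### Uniqueness of the presentation

A remark in [DGMW, §3] raises the question of whether Wieler's construction recovers a given presentation up to a suitable equivalence. Williams' notion of shift equivalence answers it.

**Proposition 4.1.** *Two systems $(Y_1,g_1)$ and $(Y_2,g_2)$ satisfying Axiom 1 have conjugate inverse limits if and only if they are shift equivalent. This means that there are $q\ge1$ and continuous maps $\sigma:Y_1\to Y_2$ and $\sigma':Y_2\to Y_1$, intertwining $g_1$ and $g_2$, with $\sigma'\sigma=g_1^q$ and $\sigma\sigma'=g_2^q$. In particular, every system satisfying Axiom 1 is shift equivalent to a flat model.*

*Proof.* A shift equivalence induces maps of the inverse limits whose compositions are the homeomorphisms $\hat g_i^{\,q}$. So it induces a conjugacy.

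Conversely, identify both inverse limits with $(X,f)$, and let $\pi_i:X\to Y_i$ be the zeroth coordinates. If $\pi_ix=\pi_iy$, then $f^jx$ and $f^jy$ share their coordinates $0,\dots,j$ in $\hat Y_i$. Hence $d(f^jx,f^jy)\to0$, uniformly over such pairs.

By (8), for large $M$ the map $\pi_2f^M$ is constant on the fibres of $\pi_1$, and symmetrically. The $\pi_i$ are quotient maps, so $\pi_2f^M=\sigma\pi_1$ and $\pi_1f^M=\sigma'\pi_2$ for continuous maps $\sigma,\sigma'$. These satisfy the required identities with $q=2M$. ∎

## 5. Proof of Theorem 2

Let $f$ be any expansive homeomorphism, with $d,\mu,c$ as at the start of §2. Choose $0<c'\le c$ such that $d(x,y)>c$ implies $d(f^{\pm1}x,f^{\pm1}y)\ge c'$.

Put $b=c'/3$, take a $b$-dense set $\{p_1,\dots,p_k\}\subseteq X$, and let $\varphi(x)=(d(x,p_i))_{i=1}^k$. Then $\varphi$ is Lipschitz, and $d(x,y)\ge c'$ implies $|\varphi(x)-\varphi(y)|\ge b$.

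Fix an admissible $(\alpha,\eta)$ with $\alpha<1/\mu$, and put $s=\log\mu/\log\lambda>1$. For a large integer $\ell\ge2$, define
$$h(x)=\Big(\sum_{j\ge0}\lambda^je_j\otimes\varphi(f^jx),\ \ \sum_{j\ge1}\lambda^je_j\otimes\varphi(f^{-j}x)\Big)\in\mathbb R^N,\qquad N=2k\ell.$$
Shifting indices gives
$$h\circ f=L(h+\psi),\qquad L=\operatorname{diag}(\alpha P^{-1},\lambda P),\qquad\psi=(-e_0\otimes\varphi,\ e_0\otimes\varphi).\tag{9}$$
Let $V_0\subseteq\mathbb R^N$ be the sum of the two $e_0$-blocks, so that $\psi$ takes values in $V_0$. Let $\Pi$ be the orthogonal projection onto $V_0^\perp$. We claim that
$$d(x,y)\le C|\Pi h(x)-\Pi h(y)|^s.\tag{10}$$

For $x\ne y$, let $\nu=\min\{|j|:d_j>c\}$. Then $d_j\le C\mu^{\nu-|j|}$ for all $j\in\mathbb Z$. This follows from (1) when $|j|<\nu$, and from boundedness of $d$ otherwise.

Choose a sign $\varepsilon\in\{\pm1\}$ with $d_{\varepsilon\nu}>c$, and choose $n\in\{\nu,\nu+1\}$ not divisible by $\ell$. The vectors $a_j=\varphi(f^{\varepsilon j}x)-\varphi(f^{\varepsilon j}y)$, $j\ge0$, are uniformly bounded and satisfy
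$$|a_n|\ge b,\qquad|a_j|\le C\mu^{n-j}.$$
The constants do not depend on $x$, $y$ or $\ell$, so we may fix $\ell$ by Lemma 3.1. Since $\Pi$ retains the $e_n$-blocks,
$$|\Pi h(x)-\Pi h(y)|\ge\tfrac b2\lambda^{\nu+1}.$$
Together with $d(x,y)\le C\mu^\nu$, this proves (10).

As $\psi$ is Lipschitz, (10) lets us apply Lemma 3.2 with $u=\Pi h$ and no $v$ variable. For small $r$ we obtain a smooth map $\Psi:V_0^\perp\to V_0$ with
$$|\Psi-\psi(x)|\le Cr^s,\qquad\|D\Psi\|\le Cr^{s-1}\qquad\text{on }B(\Pi h(x),r).$$
Polynomials are $C^1$-dense on compact balls. After doubling $C$, we may therefore take $\Psi$ to be polynomial. Define
$$G(z)=L\big(z+\Psi(\Pi z)\big).$$
The shear $z\mapsto z+\Psi(\Pi z)$ has Jacobian $1$ and inverse $z\mapsto z-\Psi(\Pi z)$. Also $\det L=1$. So $G$ is a polynomial automorphism with Jacobian $1$.

For small $r$, (9) and Lemma 3.3(1) give a continuous $\pi$ with $G\pi=\pi f$ and $|\pi-h|\le r/2$. Suppose $\pi(x)=\pi(y)$. Since $G$ is invertible, $\pi(f^jx)=\pi(f^jy)$ for all $j\in\mathbb Z$. By (10), $d_j\le Cr^s\le c$ for all $j$ if $r$ is small, so $x=y$. Thus $\pi$ conjugates $f$ to $G|_\Lambda$, where $\Lambda=\pi(X)$.

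Near $\Lambda$ we have $\|DG-L\|\le\eta$, and $\lambda+2\eta<1<\alpha-2\eta$. Write $DG(p,q)=(p',q')$ for a nonzero vector $(p,q)$. If $|q|\le|p|$, then
$$|p'|\ge(\alpha-2\eta)|p|,\qquad|q'|\le(\lambda+2\eta)|p|.$$
Consequently, if $|p'|\le|q'|$, then $|p|<|q|$ and $|q'|\le(\lambda+2\eta)|q|$. By the cone criterion, $\Lambda$ is hyperbolic.

If $X$ is a Smale space, then $\Lambda$ is locally maximal by Lemma 3.3(2). Conversely, a locally maximal hyperbolic set is a Smale space. ∎

## 6. Proof of Theorem 3

We remove all unwanted recurrence by adding a coordinate along which orbits drift, in the spirit of Wilson's plug construction.

Take $G$ and $\Lambda\subset\mathbb R^N$ from Theorem 2. Let $V$ be a bounded open neighbourhood of $\Lambda$ such that every full orbit in $V$ lies in $\Lambda$.

An orientation-preserving diffeomorphism of $\mathbb R^N$ is smoothly isotopic to the identity. By the isotopy extension theorem, $G|_{\overline V}$ extends to a diffeomorphism $\tilde G$ of $S^N=\mathbb R^N\cup\{\infty\}$ that is isotopic to the identity. Choose the following data.

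* A smooth family $(G_t)_{t\in\mathbb R}$ of diffeomorphisms of $S^N$, with $G_t=\tilde G$ for $|t|\le2$ and $G_t=\mathrm{id}$ for $|t|\ge3$.
* A smooth function $\chi:S^N\to[0,1]$ that equals $0$ near $\Lambda$ and $1$ outside $V$.
* An increasing diffeomorphism $\tau$ of $\mathbb R$, with $\tau(t)=t+3$ for large $|t|$, whose only fixed points are $\pm1$, both hyperbolic.

Thus $\tau(t)>t$ for $|t|>1$, and $\tau(t)<t$ for $|t|<1$. Each map
$$\tau_z(t)=(1-\chi(z))\,\tau(t)+\chi(z)(t+3)$$
is an increasing diffeomorphism of $\mathbb R$, and $\tau_z(t)>t$ for $|t|>1$. Define
$$F(z,t)=\big(G_t(z),\ \tau_{G_t(z)}(t)\big).$$
This is the composition of the diffeomorphisms $(z,t)\mapsto(G_tz,t)$ and $(z,t)\mapsto(z,\tau_zt)$ of $S^N\times\mathbb R$.

View $S^N$ as the unit sphere and identify $(z,t)$ with $e^tz\in\mathbb R^{N+1}\setminus\{0\}$. Near $0$ and near $\infty$, the map $F$ is multiplication by $e^3$. It therefore extends to a $C^\infty$ diffeomorphism of $S^{N+1}$ whose two poles are a source and a sink.

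We now compute the chain recurrent set. If $|a|>1$, then $F$ maps the closed cap $\{t\ge a\}$ into its interior. So no point of height $a$ is chain recurrent. A chain recurrent orbit $(z_j,t_j)$ other than a pole therefore has $|t_j|\le1$ for all $j$.

If some $z_{j+1}$ lay outside $V$, we would have $t_{j+1}=t_j+3\ge2$, which is impossible. Hence $(z_j)$ is a full $G$-orbit in $V$, and it lies in $\Lambda$.

Apart from the poles, the chain recurrent set is thus contained in $\Lambda\times[-1,1]$, where $F=G\times\tau$. Its points are chain recurrent by chains inside that set. The only chain recurrent points of $\tau|_{[-1,1]}$ are $\pm1$. So the chain recurrent set is contained in
$$\{0,\infty\}\ \cup\ (\Lambda\times\{-1\})\ \cup\ (\Lambda\times\{1\}).$$
Since $f$ is non-wandering, every point of this set is non-wandering for $F$. It therefore equals both the chain recurrent set and the non-wandering set.

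This set is hyperbolic, because $F=G\times\tau$ near $\Lambda\times\{\pm1\}$ and $\tau'(\pm1)\ne1$. Hence $F$ satisfies Axiom A and has no cycles. If $f$ is irreducible, each copy of $\Lambda$ is transitive and clopen in the non-wandering set, so it is a basic set. ∎

## References

[A] P. Assouad, *Plongements lipschitziens dans $\mathbb R^n$*, Bull. Soc. Math. France 111 (1983), 429–448.

[BNS] T. Banakh, M. Nowak, F. Strobin, *Embedding fractals in Banach, Hilbert or Euclidean spaces*, arXiv:1806.08075.

[DEGY] R. J. Deeley, M. Eryüzlü, M. Goffeng, A. Yashinski, *Wieler solenoids: non-Hausdorff expansiveness, Cuntz–Pimsner models, and functorial properties*, arXiv:2310.00415.

[DGMW] R. J. Deeley, M. Goffeng, B. Mesland, M. F. Whittaker, *Wieler solenoids, Cuntz–Pimsner algebras and K-theory*, arXiv:1606.05449.

[DY] R. J. Deeley, A. Yashinski, *The stable algebra of a Wieler solenoid: inductive limits and K-theory*, arXiv:1803.08975.

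[F] A. Fathi, *Expansiveness, hyperbolicity and Hausdorff dimension*, Comm. Math. Phys. 126 (1989), 249–262.

[K] J. L. Kelley, *General Topology*, Van Nostrand, 1955.

[Ro] C. Robinson, *Dynamical Systems: Stability, Symbolic Dynamics, and Chaos*, 2nd ed., CRC Press, 1999.

[Ru] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley, 1978.

[W] S. Wieler, *Smale spaces via inverse limits*, Ergodic Theory Dynam. Systems 34 (2014), 2066–2092; arXiv:1206.0802.

[Wil] R. F. Williams, *Expanding attractors*, Publ. Math. IHÉS 43 (1974), 169–203.
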